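# Vacuum temperature of the Little Bang at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minkowski vacuum has been argued to look thermal in the future light cone of a heavy ion collision, with $T=1/2\pi\tau$, for weakly coupled massless fields of low transverse momentum. We derive this temperature from the general principles of quantum field theory. All two-point functions obey detailed balance at $T=1/2\pi\tau$ exactly, for any coupling, mass, spin, nonzero $p_T$ and proper time. At early times all correlation functions of a transverse Fourier mode converge to those of a thermal state, without any assumption of weak coupling. A limit is unavoidable, because the vacuum is pure on the full collision region. For a colored scalar field, the Planck spectrum also survives the passage of two Color Glass Condensate sheets.

## I. INTRODUCTION

The matter produced in a high-energy nuclear collision is confined to the wedge $F=\{t>|z|\}$, where it becomes a fluid remarkably quickly [1]. The natural coordinates of this region are the proper time $\tau$ and the rapidity $\eta$ [2]. A free field quantized in these coordinates has two distinguished vacua, which are related by a Bose factor [3].

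Akkelin [4] argued that the Minkowski vacuum acts in $F$ as a mixed thermal state with $T=1/2\pi\tau$, in analogy with the Unruh effect [5]. His argument treats a massless scalar field and drops both the interaction and the transverse gradients. It therefore needs weak coupling and $p_T\tau\ll1$.

Related results rely on either free fields or conformal symmetry. Olson and Ralph [6] showed that an inertial detector whose gap falls as $1/t$ responds thermally to a free massless field; see Ref. [7] for a recent experimental proposal. Higuchi, Iso, Ueda and Yamamoto [8] identified the free-field modes in $F$ with the entangled modes of the two Rindler wedges. Berges, Floerchinger and Venugopalan [9] obtained $T=1/2\pi\tau$ for a rapidity interval of the two-dimensional Schwinger model in its early-time conformal limit. In a conformal theory the vacuum is thermal inside the light cone of a single point [10]. By contrast, the Unruh effect itself holds in every relativistic field theory [11]. Its proof uses the boost symmetry of the Rindler wedge, whereas evolution in $\tau$ is not a symmetry.

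In the present article we show that the temperature of $F$ is nevertheless universal. For two-point functions we remove all the restrictions of Ref. [4] and obtain an exact identity (Result 1). For the complete set of correlation functions we remove weak coupling and masslessness, and need only a mild condition on the ultraviolet spectral density (Result 2). We then prove that a mixed state can arise only in a limit (Result 3), and finally include the color fields of the nuclei (Result 4). To our knowledge, Results 1 and 2 are the first derivations of this temperature in four dimensions that assume neither free fields nor conformal invariance.

## II. THE VACUUM IN THE COLLISION WEDGE

We consider any four-dimensional theory that satisfies the Wightman axioms [12]: tempered fields, Poincaré covariance, positive energy, locality and a unique vacuum $|0\rangle$. In a gauge theory the fields are the gauge-invariant local operators. Vacuum averages are written $\langle\dots\rangle$, and $\langle A\rangle$ is subtracted from every field $A$. We denote transverse positions by $\mathbf r$ and set

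$$x^\pm=t\pm z=\tau e^{\pm\eta},\qquad k^\pm=m_Te^{\pm y},\qquad k\cdot x=\tfrac12(k^-x^++k^+x^-).\tag{1}$$

We use three standard consequences of the axioms [12,13].

- *Cluster property.* Connected correlations of two smeared operators tend to zero at large spacelike separation. No mass gap is needed.
- *Reeh–Schlieder theorem.* Polynomials in the fields of any open region generate a dense set of states from $|0\rangle$.
- *Källén–Lehmann representation.* For field components of any spin, $\langle A(x)B(0)\rangle=\sum_jQ_j(i\partial)W_j(x)$ and $\langle B(0)A(x)\rangle=\pm\sum_jQ_j(i\partial)[W_j(-x)]$. The sum is finite, the $Q_j$ are polynomials, and each $W_j$ is a superposition of free scalar two-point functions with a tempered measure $d\rho_j(M^2)$. The lower sign applies to fermions.

We begin with two-point functions. At transverse momentum $\mathbf p$ and longitudinal separation $X$, the correlator $\langle AB\rangle$ is

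$$w^>(X)=\sum_j\int d\rho_j(M^2)\int\frac{dy}{4\pi}\,Q_j(k^+,k^-,\mathbf p)\,e^{-ik\cdot X},\qquad m_T^2=M^2+\mathbf p^2 .\tag{2}$$

Throughout we take $\mathbf p\ne0$, or $\mathbf p=0$ if the theory has a mass gap. Let $\mu$ denote $|\mathbf p|$ in the first case and the gap in the second, so that $k^0\ge\mu>0$.

Choose components of definite boost weight $\kappa$, meaning that they transform under longitudinal boosts like $\partial_+^{\kappa}$ acting on a scalar. The weight is an integer for bosons and half an odd integer for fermions. The fields $\hat A=(x^+)^{\kappa_A}A$ are the components in the comoving frame, up to a power of $\tau$.

Boost covariance allows only monomials $(k^-)^a(k^+)^b$ with $a-b=\kappa_A+\kappa_B$ in $Q_j$. Reversing the signs of $k^\pm$ therefore multiplies $Q_j$ by $(-1)^{\kappa_A+\kappa_B}$. The statistics sign is $(-1)^{2\kappa_B}$, so the correlator $\langle BA\rangle$ is

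$$w^<(X)=(-1)^{\kappa_A-\kappa_B}\,w^>(-X).\tag{3}$$

Now place $\hat A$ and $\hat B$ at the following points of $F$:

$$\tau_{1,2}=\tau e^{\pm\xi/2},\qquad \eta_{1,2}=\pm\eta/2 .\tag{4}$$

The mean rapidity is immaterial by boost invariance. The essential choice is that the central time $\tau=\sqrt{\tau_1\tau_2}$ is the *geometric* mean. The separation is then

$$X^\pm=2\tau\sinh\frac{\xi\pm\eta}{2},\tag{5}$$

and the two orderings of $\hat A$ and $\hat B$ give

$$G^{\gtrless}(\xi)=\tau^{\kappa_A+\kappa_B}\,e^{(\kappa_A-\kappa_B)(\xi+\eta)/2}\,w^{\gtrless}(X).\tag{6}$$

For $\mathrm{Im}\,\xi=-\theta$ with $0<\theta<2\pi$, Eq. (5) implies

$$|e^{-ik\cdot X}|\le\exp\Big[-2k^0\tau\sin\frac\theta2\;\min_\pm\cosh\frac{\mathrm{Re}\,\xi\pm\eta}{2}\Big].\tag{7}$$

Since $k^0\ge\mu$, the function $G^>$ is analytic in this strip and decays faster than any exponential of $|\mathrm{Re}\,\xi|$. The same holds for $G^<$ in the strip $0<\mathrm{Im}\,\xi<2\pi$. The shift $\xi\to\xi-2\pi i$ reverses $X$ and multiplies the prefactor in Eq. (6) by $(-1)^{\kappa_A-\kappa_B}$. By Eq. (3),

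$$G^>(\xi-2\pi i)=G^<(\xi).\tag{8}$$

This is the Kubo–Martin–Schwinger (KMS) condition of thermal equilibrium. Define the Wigner transforms with the usual $i0$ prescription,

$$\tilde G^{\gtrless}(\tau;\omega,\eta,\mathbf p)=\int_{\mathrm{Im}\,\xi=\mp\theta}d\xi\,e^{i\omega\xi}\,G^{\gtrless}(\xi).\tag{9}$$

They converge absolutely and do not depend on $\theta$, by Eq. (7). Inserting Eq. (8) gives our first result.

**Result 1.** *In any Wightman theory, for any two field components, any $\tau>0$ and any $\mathbf p\neq0$ (including $\mathbf p=0$ if there is a mass gap),*

$$\tilde G^<(\tau;\omega,\eta,\mathbf p)=e^{-2\pi\omega}\,\tilde G^>(\tau;\omega,\eta,\mathbf p).\tag{10}$$

The comoving energy is $\omega/\tau$, so the temperature is $1/2\pi\tau$. For bosons, Eq. (10) is the fluctuation-dissipation relation

$$\tfrac12(\tilde G^>+\tilde G^<)=\Big(\tfrac12+\frac1{e^{2\pi\omega}-1}\Big)(\tilde G^>-\tilde G^<),\tag{11}$$

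and for fermions it gives the Fermi–Dirac analogue. Masses, interactions and $p_T$ change the spectral function and make it depend on $\tau$, but they do not change the temperature.

The link with the Unruh effect is geometric. A common translation $x^-\to x^--x_1^--x_2^-$ moves the two points into the right Rindler wedge, where $\xi$ becomes their difference in Rindler time. In general no translation does this for three or more points, so higher correlators will need a different argument.

Before turning to them, we check that a probe of finite lifetime $\tau_f$ measures this temperature. Following Ref. [6], take a two-level system at $\eta=0$ with gap $\omega/\tau>0$. We couple it to an arbitrary Hermitian Bose field $O$ through a real Schwartz profile $g$:

$$H_{\rm int}=\lambda\,\tau^{\alpha-1}e^{-\tau/\tau_f}\big(\tau^{i\omega}|{\uparrow}\rangle\langle{\downarrow}|+{\rm h.c.}\big)\int d^2r\,g(\mathbf r)\,O(\tau,\mathbf r).\tag{12}$$

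Let $dm(E)\ge0$ be the energy distribution of $\int g\,O|0\rangle$, and let $E_0$ be the bottom of its support. We take $\alpha>0$ large enough for the integral below to converge.

The amplitude for leaving energy $E$ in the field contains the time integral $\Gamma(\alpha+i\omega)(\tau_f^{-1}-iE)^{-\alpha-i\omega}$. To order $\lambda^2$, and to all orders in the field's own interactions, the excitation probability is therefore

$$P(\omega)=\lambda^2|\Gamma(\alpha+i\omega)|^2\int\frac{dm(E)}{(E^2+\tau_f^{-2})^{\alpha}}\;e^{-2\omega\arctan E\tau_f}.\tag{13}$$

The de-excitation probability is $P(-\omega)$. Define $T$ by $P(\omega)/P(-\omega)=e^{-\omega/\tau T}$. Comparing the two integrands pointwise gives

$$\frac1{2\pi\tau}\le T\le\frac1{4\tau\arctan E_0\tau_f}.\tag{14}$$

A probe restricted to transverse momenta above $p_T$ has $E_0\geq p_T$. The bound thus becomes tighter at large $p_T$.

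We now consider all correlation functions. Let $O$ be a Hermitian Bose component of weight zero, such as a scalar or a transverse current. Its transverse Fourier mode on a scale $\ell$ is

$$\Phi_\ell(f)=\int d^2x\,d^2r\,f(x)\,h_\ell(\mathbf r)\,O(x,\mathbf r),\qquad h_\ell(\mathbf r)=\frac{\sqrt2}{\ell}\,h(\mathbf r/\ell)\cos(\mathbf p\cdot\mathbf r).\tag{15}$$

Here $f$ is real, smooth and compactly supported in $x^\pm>0$. The profile $h$ is a real Schwartz function with $\int h^2=1$ and with a compactly supported Fourier transform. For $\mathbf p=0$ the factor $\sqrt2$ is omitted.

We claim that $\Phi_\ell$ becomes Gaussian as $\ell\to\infty$, at any coupling. Central limit theorems of this kind are familiar in quantum statistical mechanics, where they rest on a decay rate for correlations [14]. We use locality and positive energy instead, adapting the multiple-commutator method of massless scattering theory [15].

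First, split $f$ with a smooth cutoff in energy. This gives $\Phi_\ell=a+c$, where $a$ transfers energy at most $\mu/4$ and $c$ transfers energy at least $-\mu/4$. For $\mathbf p\ne0$ and large $\ell$, both transfer transverse momentum of magnitude at least $\mu/2$. Positive energy in every frame then implies

$$a|0\rangle=0,\qquad\langle0|c=0 .$$

For $\mathbf p=0$ the same follows from the gap and $\langle O\rangle=0$. Each $a$ or $c$ has the form $\int d^2r\,h_\ell(\mathbf r)Y(\mathbf r)$, where $Y(\mathbf r)$ is the transverse translate of $O$ smeared with a fixed Schwartz function. To see this, convolve $O$ in $\mathbf r$ with a function whose Fourier transform equals one on the Fourier support of $h_\ell$ for all large $\ell$.

Second, we need an estimate. Let $b_1,\dots,b_l$ be nested commutators of operators $Y$ at arbitrary positions, $n$ operators in total. Let $d_i$ be the diameter of the set of positions in $b_i$. Then for every $J$

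$$|\langle b_1\cdots b_l\rangle|\le C_J\prod_i(1+d_i)^{-J},\tag{16}$$

uniformly in the positions.

To prove this, suppose first that all test functions are supported in a ball of radius $D\ge1$. Operators more than $4D$ apart then commute. If $d_i>4nD$, the operators in $b_i$ fall into two mutually commuting sets, and $b_i=0$.

Otherwise, expand the commutators into monomials. In each monomial, group together the operators connected by steps of length at most $4D$. Different groups commute with each other and with each other's adjoints, so the monomial is a product $Z_1Z_2\cdots$ of group operators. Repeated use of the Schwarz inequality bounds its average by a product of powers of $\langle Z_1Z_1^\dagger\rangle$ and $\langle(Z_j^\dagger Z_j)^{q}\rangle$, with $q\le2^n$. Each of these involves a single group. By translation invariance and temperedness, the bound is a fixed power of $D$ times one Schwartz norm of each test function.

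A general Schwartz function is a sum of pieces supported in balls of radius $D=1,2,\dots$, with norms that fall faster than any power of $D$. Only terms whose largest radius is at least $\max_id_i/4n$ contribute. Summing them gives Eq. (16).

Third, let $B_i$ be a nested commutator of $n_i$ operators of type $a$ or $c$. We have $\int|h_\ell|=O(\ell)$ and $\sup|h_\ell|=O(\ell^{-1})$, so Eq. (16) gives

$$\langle B_1\cdots B_l\rangle=O\big(\ell^{\sum_i(2-n_i)}\big).\tag{17}$$

For a simple commutator $B$, write $b_{\mathbf d}(\mathbf r)=[Y(\mathbf r),Y'(\mathbf r+\mathbf d)]$. Then

$$\big\|(B-\langle B\rangle)|0\rangle\big\|^2\le C\!\int\! d^2u\,d^2u'\,d^2d\,d^2d'\,|h(\mathbf u)h(\mathbf u')|\,\big|\langle b_{\mathbf d}(\ell\mathbf u)^\dagger\, b_{\mathbf d'}(\ell\mathbf u')\rangle_{\rm conn}\big|.\tag{18}$$

The integrand tends to zero for $\mathbf u\ne\mathbf u'$ by the cluster property, and Eq. (16) supplies an integrable bound. Hence the left side tends to zero. By Eq. (17) and the Schwarz inequality, averages of products of simple commutators then factorize as $\ell\to\infty$.

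Finally, take any product of $a$'s and $c$'s. Move every $c$ to the left and every $a$ to the right, keeping the commutators that this generates in the middle. Each step lowers either the number of factors or the number of misordered pairs, so the process ends. Terms with a remaining $a$ or $c$ have zero average. Terms with a commutator of three or more operators are $O(1/\ell)$ by Eq. (17). In the other terms each commutator may be replaced by its average, and what remains is Wick's theorem. This proves the claim.

As $\ell\to\infty$, the Fourier transform of $h_\ell$ concentrates at $\pm\mathbf p$. For weight zero, $Q_j$ depends on $k^\pm$ only through $s=k^+k^-=m_T^2$. The limiting covariance is therefore

$$\langle\Phi(f)\Phi(f')\rangle=\int d\sigma(s)\,I(s),\qquad I(s)=\int\frac{dy}{4\pi}\,\tilde f(k)^*\tilde f'(k),\tag{19}$$

where $\tilde f(k)=\int d^2x\,fe^{ik\cdot x}$ and $\sigma$ is a positive measure on $s\ge\mu^2$. For a scalar, $\sigma$ is the full interacting Källén–Lehmann measure shifted by $\mathbf p^2$.

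It remains to take the early-time limit. Let $N(s)=\sigma([0,s])$. We assume that, for some $\gamma>0$ and all $\lambda>0$,

$$N(\lambda s)/N(s)\to\lambda^\gamma\qquad(s\to\infty).\tag{20}$$

This says that $N$ grows as a power, up to slowly varying factors such as logarithms. It holds with $\gamma=\Delta-1$ for a scalar primary of dimension $\Delta>1$ in any conformal theory, however strongly coupled. It is also the behavior given by asymptotic freedom in QCD, with $\gamma=2$ for the transverse electromagnetic current and $\gamma=3$ for the squared gluon field strength.

To focus on proper times of order $\tau_0$, measure $x$ in units of $\tau_0$ and set

$$\Psi(f)=N(\tau_0^{-2})^{-1/2}\,\Phi(f_{\tau_0}),\qquad f_{\tau_0}(x)=\tau_0^{-2}f(x/\tau_0).$$

The covariance of $\Psi$ is $\int dN_{\tau_0}(s)\,I(s)$, where $N_{\tau_0}(s)=N(s/\tau_0^2)/N(1/\tau_0^2)\to s^\gamma$.

Potter's bound [16] states that Eq. (20) implies $N(\lambda s)/N(s)\le2\max(\lambda^{\gamma/2},\lambda^{3\gamma/2})$ when $s$ and $\lambda s$ are both large. Since $N$ is increasing and vanishes below $\mu^2$, it follows that $N_{\tau_0}(s)\le C\max(s^{\gamma/2},s^{3\gamma/2})$ for all $s$ and all small $\tau_0$. The function $I$ is continuous for $s>0$, is $O(|\ln s|)$ at zero, and decays faster than any power at infinity. Both ends of the integral are thus uniformly small, and the covariance converges to $\int d(s^\gamma)\,I(s)$.

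Using $ds\,dy=dk^+dk^-$, the kernel of this limit is

$$\frac{\gamma}{4\pi}\int_0^\infty\! dk^+dk^-\,(k^+k^-)^{\gamma-1}e^{-ik\cdot X}=\frac{\gamma\,\Gamma(\gamma)^2}{4\pi}\Big(\frac{iX^+}2\Big)^{-\gamma}\Big(\frac{iX^-}2\Big)^{-\gamma}.\tag{21}$$

By Eq. (5), the field $\hat\Psi=\tau^\gamma\Psi$ then has the two-point function

$$W(\xi,\eta)=\frac{\gamma\,\Gamma(\gamma)^2}{4\pi}\Big[i\sinh\frac{\xi+\eta}2\Big]^{-\gamma}\Big[i\sinh\frac{\xi-\eta}2\Big]^{-\gamma},\qquad\xi\to\xi-i0.\tag{22}$$

The central time has dropped out, so the state is stationary in $\ln\tau$. Both brackets have positive real part for $-2\pi<\mathrm{Im}\,\xi<0$. Hence $W$ is analytic in that strip, and $W(\xi-2\pi i,\eta)=W(-\xi,-\eta)$. Wick's theorem extends this relation to any number of fields.

**Result 2.** *Let $O$ be a Hermitian Bose component of weight zero in any Wightman theory, and assume Eq. (20). Take $\ell\to\infty$ and then $\tau_0\to0$ at fixed $\mathbf p$, with $\mathbf p\neq0$ unless there is a mass gap. Then all vacuum correlation functions of $\hat\Psi$ converge to those of the Gaussian state with kernel (22). This state is stationary in $\xi_j=\ln\tau_j$ and satisfies, for every $n$ and any rapidities,*

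$$\langle\hat\Psi(\xi_1-2\pi i)\,\hat\Psi(\xi_2)\cdots\hat\Psi(\xi_n)\rangle=\langle\hat\Psi(\xi_2)\cdots\hat\Psi(\xi_n)\,\hat\Psi(\xi_1)\rangle .\tag{23}$$

The limit is a mixed equilibrium state in which every mode of frequency $\omega$ has occupation $1/(e^{2\pi\omega}-1)$. The generator of translations in $\ln\tau$ plays the role of $\tau H^{[\tau]}$ in the statistical operator $e^{-2\pi\tau H^{[\tau]}}$ of Ref. [4]. Interactions survive in the exponent $\gamma$, which includes the anomalous dimension.

The setting of Ref. [4] is the borderline case $\gamma=0$ with $\sigma$ finite, as for a free field. There one restricts to $\int f=\int f'=0$, which removes the infrared logarithm of a two-dimensional scalar. Then $I(s)$ is bounded, and its limit as $s\to0$ has the kernel $-(4\pi)^{-1}\ln[(iX^+)(iX^-)]$. Terms that depend on only one point drop out, leaving

$$W=-\frac1{4\pi}\sum_\pm\ln\Big[i\sinh\frac{\xi\pm\eta}2\Big].$$

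This is the thermal correlator of a massless two-dimensional field.

One may ask whether the vacuum is a mixed state on $F$ before any limit is taken, as it is on a Rindler wedge. It is not. For massive theories this follows from the irreducibility theorem of Sadowski and Woronowicz [17]. In the wedge $F$, transverse momentum can replace the mass gap, as we now show.

Let $\mathcal A$ be the algebra of polynomials in fields smeared over compact subsets of $F$. Any component of a decomposition of the vacuum state on $\mathcal A$ has the form $\langle0|CA|0\rangle$, where $C$ is bounded and commutes with $\mathcal A$ in matrix elements between states of $\mathcal A|0\rangle$. Translations by $x\in F$ map $F$ into itself. Hence, for $A\in\mathcal A$,

$$\varphi(x)=\langle0|Ce^{iP\cdot x}A|0\rangle-\langle0|Ae^{-iP\cdot x}C|0\rangle=0\qquad(x\in F),\tag{24}$$

where $x$ now includes the transverse coordinates. The two terms are Fourier transforms of finite measures on the forward and backward momentum cones.

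Convolve $\varphi$ in $\mathbf r$ with a Schwartz function containing only transverse momenta of magnitude at least $q_0>0$. At fixed $z$ and $\mathbf r$, the result is a bounded function of $t$ that vanishes for $t>|z|$. Its Fourier transform is therefore the boundary value of a function analytic in a half-plane. That transform also vanishes on the interval $(-q_0,q_0)$, so it vanishes identically.

The two cones meet only at the origin, so each measure is concentrated at zero transverse momentum. By the cluster property, the only state invariant under transverse translations is $|0\rangle$. Thus $\langle CA\rangle=\langle C\rangle\langle A\rangle$, and every component is proportional to the vacuum state. Taking $A=A_1A_2$ and using the Reeh–Schlieder theorem shows that $C$ is a multiple of the identity.

**Result 3.** *In any Wightman theory, with or without a mass gap, the vacuum is a pure state of $\mathcal A$.*

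The same argument applies to the Gaussian field (19), which has the energy gap $\mu$. The early-time limit in Result 2 therefore cannot be omitted.

We finally turn to the collision. The analysis of Ref. [4] was meant to apply after the classical gluon fields decay, at $\tau\gtrsim1/Q_s$, where $Q_s$ is the saturation scale. We show that the thermal spectrum is already present inside those fields.

Consider a colored complex scalar of mass $m>0$ in the Color Glass Condensate background, neglecting self-interaction and back-reaction. In Fock–Schwinger gauge [18], the background vanishes in the past wedge and is a transverse pure gauge in the right and left wedges. In $F$ it has $A_\tau=0$, $A_\eta=O(\tau^2)$ and finite transverse components. We follow the field across the light cone as in the mode-function calculations of Ref. [19].

Outside $F$ the field equation is $(4\partial_+\partial_-+M_j^2)\phi=0$. Here $M_0=(m^2-\nabla_{\mathbf r}^2)^{1/2}$ in the past wedge, and $M_{\rm R,L}=U_{\rm R,L}M_0U_{\rm R,L}^\dagger$ in the side wedges, with Wilson lines $U_{\rm R,L}(\mathbf r)$. The potentials have only finite jumps, so $\phi$ is continuous across $x^\pm=0$.

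The incoming positive-frequency modes are

$$u_\nu=\int dy\,e^{i\nu y}\,e^{-iM_0(x^+e^{-y}+x^-e^y)/2}\,v ,\tag{25}$$

where $v$ is a wave function of $\mathbf r$ and color. We use wave packets in $\nu\neq0$, so a term proportional to $|x^\pm|^{\pm i\nu}$ drops out as that coordinate tends to zero. On the half-plane $x^+=0$, $x^-<0$, the mode equals $e^{-\pi\nu/2}\Gamma(i\nu)(M_0|x^-|/2)^{-i\nu}v$.

In the right wedge, the solution that decays at large $z$, and its form near the boundaries, are

$$2\Big|\frac{x^+}{x^-}\Big|^{i\nu/2}K_{i\nu}\big(M_{\rm R}\sqrt{|x^+x^-|}\big)v'\simeq\Big[\Gamma(i\nu)\Big(\frac{M_{\rm R}|x^-|}2\Big)^{-i\nu}+\Gamma(-i\nu)\Big(\frac{M_{\rm R}x^+}2\Big)^{i\nu}\Big]v'.\tag{26}$$

Matching the first term fixes $v'=e^{-\pi\nu/2}M_{\rm R}^{i\nu}M_0^{-i\nu}v$. The second term is the value delivered to $F$ on $x^-=0$. The left wedge is treated in the same way, with $x^+\leftrightarrow x^-$ and $\nu\to-\nu$. In $F$ the field equation reduces to $(\partial_{\ln\tau}^2+\nu^2)\phi=0$ as $\tau\to0$, and so

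$$u_\nu\to e^{i\nu\eta}\Big[e^{\pi\nu/2}\Gamma(i\nu)\Big(\frac\tau2\Big)^{-i\nu}V_{\rm L}+e^{-\pi\nu/2}\Gamma(-i\nu)\Big(\frac\tau2\Big)^{i\nu}V_{\rm R}\Big]v,\tag{27}$$

with $V_{\rm L}=M_{\rm L}^{-2i\nu}M_0^{i\nu}$ and $V_{\rm R}=M_{\rm R}^{2i\nu}M_0^{-i\nu}$. Both operators are unitary. For the incoming negative-frequency modes, the factors $e^{\pm\pi\nu/2}$ are interchanged.

Let $a_\nu$ and $d_\nu^\dagger$ be the incoming particle and antiparticle operators that multiply these modes. Let $b_\nu$ and $\bar b_\nu^\dagger$ be the canonically normalized coefficients of $\tau^{-i|\nu|}$ and $\tau^{i|\nu|}$ in the field. Using $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$, we find for $\nu>0$, up to phases,

$$b_\nu=V_{\rm L}\frac{e^{\pi\nu/2}a_\nu+e^{-\pi\nu/2}d_\nu^\dagger}{\sqrt{2\sinh\pi\nu}},\qquad \bar b_\nu^\dagger=V_{\rm R}\frac{e^{-\pi\nu/2}a_\nu+e^{\pi\nu/2}d_\nu^\dagger}{\sqrt{2\sinh\pi\nu}}.\tag{28}$$

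For $\nu<0$, replace $\nu$ by $|\nu|$ in the numerical factors and interchange $V_{\rm L}$ and $V_{\rm R}$. These unitary operators cancel in the occupation numbers.

**Result 4.** *In this model, for every configuration of the two nuclei, the quanta at $\tau\to0$ have the distribution*

$$\langle b^\dagger_{\nu i}\,b_{\nu'j}\rangle=\frac{\delta(\nu-\nu')\,\delta_{ij}}{e^{2\pi|\nu|}-1},\tag{29}$$

*where $i,j$ label any orthonormal basis of transverse and color states. The same holds for the antiparticles.*

These quanta have energy $|\nu|/\tau$, so the temperature is again $1/2\pi\tau$, now to all orders in the nuclear fields. The Wilson lines enter the initial state only through the correlation between oppositely moving quanta, $\langle b\bar b\rangle\propto V_{\rm L}V_{\rm R}^\dagger/2\sinh\pi\nu$. For $U_{\rm R,L}=1$ we recover the free-field result [3,8].

At $\tau\simeq1/Q_s$ the vacuum temperature is $Q_s/2\pi$, the value estimated in Ref. [4] and obtained from a different mechanism in Ref. [20]. The modes that dominate at this time have $p_T\tau\simeq1$. They lie outside the range of Ref. [4] but are covered by Result 1. For $E_0\ge1$ GeV and $\tau_f=5$ fm/$c$, Eq. (14) fixes the temperature of the probe to better than 3%.

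## III. CONCLUSIONS

We have shown that the temperature $1/2\pi\tau$ of the collision wedge follows from locality, Lorentz invariance and positive energy. Detailed balance holds exactly for two-point functions at any coupling, mass, spin and nonzero transverse momentum. Under the scaling condition (20), all correlation functions of a transverse Fourier mode become thermal at early times, also in strongly coupled theories. A limit of this kind is necessary, since the vacuum is pure on the whole wedge. For a colored scalar, the initial Planck spectrum is unchanged by the color fields of the nuclei.

These results do not establish that the produced matter thermalizes. The quanta in Eq. (29) are not final-state particles, and the energy absorbed by the probe comes from the agent that controls its gap and coupling. A stable particle does not scatter off the vacuum. Whether these thermal fluctuations speed up hydrodynamization, as suggested in Ref. [4], remains an open dynamical question.
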